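\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\re}{Re}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$K$-closedness for intersections of Hardy-type spaces]
{A short proof of $K$-closedness for intersections of Hardy-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C,D\subset L^\infty(\mu)$ be modules over two $w^*$-closed subalgebras of
$L^\infty(\mu)$, and let $C_p,D_p$ be their closures in $L^p(\mu)$,
$1<p<\infty$. Kislyakov and Zlotnikov found conditions that make
$(C_p\cap D_p,C\cap D)$ a $K$-closed subcouple of $(L^p(\mu),L^\infty(\mu))$.

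We give a short direct proof of their theorem under the same conditions. It
rests on comparing two cut-off functions of equal modulus, one from each
algebra. Neither the Calder\'on--Zygmund decomposition nor a substitute for it
is needed.
\end{abstract}
\maketitle

\section{Introduction}

Consider a compatible couple $(X_0,X_1)$ of Banach spaces and closed subspaces
$Y_i\subset X_i$. The subcouple $(Y_0,Y_1)$ is called \emph{$K$-closed} if there
is a constant $M$ such that every splitting $f=f_0+f_1$, $f_i\in X_i$, of a
vector $f\in Y_0+Y_1$ can be replaced by a splitting $f=y_0+y_1$ with
$y_i\in Y_i$ and $\|y_i\|_{X_i}\le M\|f_i\|_{X_i}$, $i=0,1$. Real interpolation
for such a subcouple reduces to that for the ambient couple.

The basic example, which goes back to Jones \cite{J}, is a couple of Hardy
spaces in one variable; see \cite{P} and the survey \cite{K}. Two harder examples
involve intersections. For $1<p<\infty$, the following couples are $K$-closed in
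$(L^p,L^\infty)$:
\begin{enumerate}
\item[i)] $(H^p(\T^2),H^\infty(\T^2))$, by Kislyakov and Xu \cite{KX};
\item[ii)] $(H^p\cap\theta\overline{H^p},H^\infty\cap\theta\overline{H^\infty})$
with $\theta$ inner, by Kislyakov and Zlotnikov \cite{KZ1}.
\end{enumerate}
Both were first proved with the help of the Calder\'on--Zygmund decomposition,
whose use for $K$-closedness is due to Bourgain \cite{B2}. Kislyakov and
Zlotnikov then derived both from one abstract result. In outline it reads as
follows; the exact statement is Theorem~\ref{main} below.

\begin{theorem*}[\cite{KZ2}]
Let $C,D\subset L^\infty(\mu)$ be modules over algebras $A$ and $B$ that admit an
analog of harmonic conjugation. Suppose that some projection of weak type $(1,1)$
onto the annihilator of $C$ preserves the annihilator of $D$. Then the
intersection of the $L^p$-closures of $C$ and $D$ forms with $C\cap D$ a
$K$-closed subcouple of $(L^p(\mu),L^\infty(\mu))$.
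\end{theorem*}

For related results with weights, see \cite{Bo} for the torus and \cite{BK} for
abstract algebras.

The proof in \cite{KZ2} is the earlier work closest to ours. It first transfers
the problem to the sum of the annihilators by Pisier's duality lemma \cite{P}. A
cut-off function from one algebra yields a decomposition of Calder\'on--Zygmund
type in a subspace of $L^{1,\infty}$, with a good part, a bad part, and an
exceptional set. A cut-off function from the other algebra is then built from the
bad part, and the resulting terms are estimated on and off the exceptional set.

The proof given here has no such decomposition and no exceptional set, and it
works with the given function $f$ itself. We take cut-off functions
$\Phi=e^{-v}\in A$ and $\Psi=e^{-w}\in B$ \emph{with the same modulus} $e^{-u}$.
The function $\Psi f$ is bounded, but it need only belong to the second module, so
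we project it to the first. Since $\Phi f$ is already there, the error made in
projecting depends only on $(\Phi-\Psi)f$. Now,
\[
|\Phi-\Psi|\le e^{-u}\,|v-w| .
\]
The first factor on the right suppresses large values and the second is small in
$L^p$. Hence one application of H\"older's inequality bounds the error against a
prescribed test function, and the separation theorem finishes the proof.

This comparison of two cut-offs is what the present note adds; the tools are
known. Truncation by outer functions goes back at least to Bourgain \cite{B1} and
was developed by Kislyakov and Xu (see \cite{K,KX}). The hypotheses, and the idea
of using a cut-off function from each of the two algebras, belong to \cite{KZ2}.
No result of these papers is used in the proof.

\section{The hypotheses and two examples}

Throughout, $\mu$ is a finite measure, $1<p<\infty$, and $1/p+1/q=1$. We write
$L^r=L^r(\mu)$ and $\langle f,g\rangle=\int f\overline g\,d\mu$. As in
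\cite[\S2]{KZ2}, an \emph{algebra} is a $w^*$-closed subalgebra $\mathcal E$ of
$L^\infty$ containing the constants, and a \emph{module} over it is a
$w^*$-closed subspace $\mathcal F\subset L^\infty$ with
$\mathcal E\mathcal F\subset\mathcal F$. Let $\mathcal F_p$ be the closure of
$\mathcal F$ in $L^p$ and $\mathcal F^{\perp,q}$ its annihilator in $L^q$. Then
$\mathcal E\mathcal F_p\subset\mathcal F_p$ by continuity, and $\mathcal F_p$ is
the annihilator of $\mathcal F^{\perp,q}$ in $L^p$ by the Hahn--Banach theorem.

The first condition concerns an algebra $\mathcal E$, and the second a module
$\mathcal F$.

\smallskip
\textbf{Condition $(\alpha_p)$.} There is a constant $a$ such that every
nonnegative $u\in L^p$ is the weak limit in $L^p$ of a sequence $\re w_n$, where
\[
w_n\in\mathcal E,\qquad \re w_n\ge0,\qquad \|w_n\|_p\le a\|u\|_p .
\]

\textbf{Condition $(\beta_p)$.} The space $\mathcal F^{\perp,q}$ is the range of a
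bounded projection $P$ on $L^q$ that satisfies, with some constant $b$,
\[
\mu\{|Pg|>t\}\le b\,\|g\|_1/t,\qquad g\in L^q,\quad t>0 .
\]

\begin{theorem}[{\cite[Theorem 2.1]{KZ2}}]\label{main}
Let $A$ and $B$ be algebras satisfying $(\alpha_p)$, let $C$ be a module over
$A$, and let $D$ be a module over $B$. Assume that $C$ satisfies $(\beta_p)$ with
a projection $P$ such that
\begin{equation}
P(D^{\perp,q})\subset D^{\perp,q}. \tag{$\gamma_p$}
\end{equation}
Then $(C_p\cap D_p,C\cap D)$ is $K$-closed in $(L^p,L^\infty)$, with a constant
depending only on $p$, $a$, $b$, and $\|P\|_{L^q\to L^q}$.
\end{theorem}

We recall from \cite{KZ2} how i) and ii) follow, and indicate what our cut-off
functions become in these cases.

\subsection{The circle}
Take $A=C=H^\infty(\T)$, $B=\overline A$, and $D=\theta B$. Condition
$(\alpha_p)$ follows from the M.~Riesz theorem applied to the Fej\'er means of
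$u$. Let $P$ be the projection onto the negative frequencies. It satisfies
$(\beta_p)$ by the theorems of M.~Riesz and Kolmogorov, and it vanishes on
$D^{\perp,q}=\theta zH^q$. This gives ii). Here $\Phi$ is the outer function with
modulus $e^{-u}$, and $\Psi=\overline\Phi$.

\subsection{The torus}
Let $A=C$ and $B=D$ consist of the functions in $L^\infty(\T^2)$ whose Fourier
coefficients $\hat f(k,l)$ vanish for $k<0$ and for $l<0$, respectively. Let $P$
be the Fourier multiplier by the indicator of $\{k<0\}$. Conditions $(\alpha_p)$
and $(\beta_p)$ follow as above, using double Fej\'er means and Fubini's theorem.
Condition $(\gamma_p)$ holds because $P$ does not enlarge spectra. This gives i).
Here $\Phi$ and $\Psi$ have modulus $e^{-u}$ and are outer in the first and in the
second variable, respectively.

\section{Proof of the theorem}

\subsection{Exponential cut-offs}
Integrating the derivative of $e^{-z}$ along a segment, we obtain
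\begin{equation}\label{exp}
|e^{-z}-e^{-\zeta}|\le e^{-t}|z-\zeta|
\qquad\text{if }\re z\ge t\text{ and }\re\zeta\ge t .
\end{equation}
In particular, $|1-e^{-z}|\le|z|$ if $\re z\ge0$.

The first lemma says that $(\alpha_p)$ supplies ``outer functions''. The passage
to convex combinations in its proof is taken from \cite{KZ2}.

\begin{lemma}\label{outer}
Let an algebra $\mathcal E$ satisfy $(\alpha_p)$, and let $0\le u\in L^p$. Then
there is $w\in L^p$ such that
\[
\re w=u,\qquad \|w\|_p\le a\|u\|_p,\qquad e^{-w}\in\mathcal E .
\]
\end{lemma}

\begin{proof}
The sequence $w_n$ in $(\alpha_p)$ is bounded in $L^p$, so a subsequence has a
weak limit $w$. Clearly, $\re w=u$ and $\|w\|_p\le a\|u\|_p$. Taking convex
combinations (Mazur's lemma) and a further subsequence, we may assume that
$w_n\to w$ a.e., still with $w_n\in\mathcal E$ and $\re w_n\ge0$. The exponential
series shows that $e^{-w_n}\in\mathcal E$. Since $|e^{-w_n}|\le1$, dominated
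convergence gives $e^{-w_n}\to e^{-w}$ in the $w^*$-topology, so
$e^{-w}\in\mathcal E$.
\end{proof}

As a first application, we check that a module can be recovered from its
$L^p$-closure. Facts of this kind are standard for invariant subspaces, cf.\
\cite[Chapter V]{G}.

\begin{lemma}\label{bounded}
If $\mathcal F$ is a module over an algebra satisfying $(\alpha_p)$, then
$\mathcal F_p\cap L^\infty=\mathcal F$.
\end{lemma}

\begin{proof}
Let $y_n\in\mathcal F$ converge in $L^p$ to a bounded function $y$. Apply
Lemma~\ref{outer} to $u_n=|y_n-y|$ to get $w_n$, and put
$z_n=e^{-w_n}y_n\in\mathcal F$. Then
\[
|z_n|\le e^{-u_n}(|y|+u_n)\le\|y\|_\infty+1,\qquad
|z_n-y|\le u_n+|w_n|\,\|y\|_\infty .
\]
Thus the $z_n$ are uniformly bounded and tend to $y$ in $L^p$. Hence they tend to
$y$ in the $w^*$-topology, and $y\in\mathcal F$. The reverse inclusion is obvious.
\end{proof}

\subsection{Completion of the proof: two cut-offs with one modulus, and separation}
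Put $Y=C_p\cap D_p$, and let $P^*\colon L^p\to L^p$ be the adjoint of $P$. Then
\begin{equation}\label{adjoint}
P^*(C_p)=\{0\},\qquad (I-P^*)(D_p)\subset Y .
\end{equation}
The first relation holds because $P$ takes values in $C^{\perp,q}$. For the
second, let $x\in D_p$. The quantity
$\langle(I-P^*)x,g\rangle=\langle x,g-Pg\rangle$ vanishes for $g\in C^{\perp,q}$
because $Pg=g$, and for $g\in D^{\perp,q}$ by $(\gamma_p)$. So $(I-P^*)x$ lies in
both $C_p$ and $D_p$.

Now let $f\in Y+(C\cap D)=Y$ be split as $f=f_0+f_1$ with $f_0\in L^p$ and
$f_1\in L^\infty$. By Lemma~\ref{bounded}, $Y\cap L^\infty=C\cap D$. In
particular, if $f_0=0$ or $f_1=0$, the given splitting will do. Otherwise, we
multiply by a constant so that $\|f_1\|_\infty=1$, and put $\eps=\|f_0\|_p>0$. It
suffices to find $y\in Y$ with
\begin{equation}\label{goal}
\|f-y\|_p\le M\eps,\qquad \|y\|_\infty\le M,
\end{equation}
for then $f=(f-y)+y$ is the required splitting. We first obtain the second bound
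against a single test function. The constant $M$ and the constants implied by
$\lesssim$ depend only on $p$, $a$, $b$, and $\|P\|_{L^q\to L^q}$.

\begin{lemma}\label{test}
For every nonzero $g\in L^q$ there is $y\in Y$ such that
\[
\|f-y\|_p\le M\eps,\qquad |\langle y,g\rangle|\le M\|g\|_1 .
\]
\end{lemma}

\begin{proof}
The statement is homogeneous in $g$, so let $\|g\|_1=\eps^p$. Put $m=|Pg|$. By
$(\beta_p)$ we have $\mu\{m>t\}\le b\eps^p/t$, whence
\begin{align}
\int(\log^+m)^p\,d\mu&=\int_0^\infty pt^{p-1}\mu\{m>e^t\}\,dt
\le\Gamma(p+1)\,b\,\eps^p,\label{large}\\
\int\min(1,m)^q\,d\mu&=\int_0^1qt^{q-1}\mu\{m>t\}\,dt
\le p\,b\,\eps^p.\label{small}
\end{align}
Define
\[
u=|f_0|+\log^+m .
\]
Then $\|u\|_p\lesssim\eps$ by \eqref{large}. Since $|f|\le1+|f_0|\le e^{|f_0|}$,
we also have
\begin{equation}\label{damp}
e^{-u}|f|\le\frac1{\max(1,m)} .
\end{equation}
Apply Lemma~\ref{outer} to this $u$ in both algebras. We obtain
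$\Phi=e^{-v}\in A$ and $\Psi=e^{-w}\in B$ with $\re v=\re w=u$ and
$\|v\|_p+\|w\|_p\lesssim\eps$. Set
\[
y=(I-P^*)(\Psi f).
\]
Since $\Psi f\in D_p$ and $f\in C_p$, relations \eqref{adjoint} show that $y\in Y$
and $f-y=(I-P^*)\bigl((1-\Psi)f\bigr)$. Next, $|1-\Psi|\le\min(2,|w|)$, so
$|(1-\Psi)f|\le2|f_0|+|w|$. Therefore $\|f-y\|_p\lesssim\eps$.

Since $\Phi f\in C_p$, we have $\langle\Phi f,Pg\rangle=0$, and so
\[
\langle y,g\rangle=\langle\Psi f,g\rangle+\langle(\Phi-\Psi)f,Pg\rangle .
\]
By \eqref{exp} and \eqref{damp},
\[
|\Psi f|\le1,\qquad
|(\Phi-\Psi)f|\,m\le|v-w|\,e^{-u}|f|\,m\le|v-w|\min(1,m).
\]
H\"older's inequality and \eqref{small} now give
\[
|\langle y,g\rangle|\le\|g\|_1+\|v-w\|_p\,\|\min(1,m)\|_q
\lesssim\eps^p+\eps\cdot\eps^{p/q}=2\|g\|_1 .\qedhere
\]
\end{proof}

It remains to choose one $y$ for all $g$. With $M$ from Lemma~\ref{test}, consider
the sets
\[
S=\{y\in Y\colon\|f-y\|_p\le M\eps\},\qquad
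U=\{z\in L^p\colon|z|\le M\text{ a.e.}\}.
\]
Both are nonempty, convex, and closed in $L^p$. Also, $S$ is bounded, hence weakly
compact. If they were disjoint, the separation theorem would give a nonzero
$g\in L^q$ with
\[
\inf_{y\in S}\re\langle y,g\rangle>\sup_{z\in U}\re\langle z,g\rangle=M\|g\|_1,
\]
contrary to Lemma~\ref{test}. So there is $y\in S\cap U$. It satisfies
\eqref{goal}, and Theorem~\ref{main} is proved.\qed

\begin{rem*}
The $w^*$-closedness of $C$ and $D$ was used only to identify $Y\cap L^\infty$
with $C\cap D$. The rest of the proof applies verbatim if $C_p$ and $D_p$ are
replaced by any closed subspaces of $L^p$ that are invariant under multiplication
by $A$ and $B$, respectively, and whose annihilators satisfy $(\beta_p)$ and
$(\gamma_p)$. For their intersection $Y$, it shows that $(Y,Y\cap L^\infty)$ is
$K$-closed in $(L^p,L^\infty)$. This is the form of the theorem announced in the
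abstract of \cite{KZ2}, and it does not need Lemma~\ref{bounded}.
\end{rem*}

\end{document}
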